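\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Per}{\operatorname{Per}}
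\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}

\title[Higher amalgamation in $\mathrm{ACFA}^{+}$]{A characterisation of higher amalgamation in difference fields with an additive character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory $\ACFA^{+}$ is the model companion of the theory of difference fields of characteristic $0$ with an additive character on the fixed field. Ludwig proved that it has 3-amalgamation over an algebraically closed set $E$ exactly when $\sigma-1$ is surjective on $E$. We determine, for every $n$, the algebraically closed sets over which $n$-amalgamation holds. The answer is the same for all $n\geq 4$: every linear difference equation over $E$ must become diagonalisable for a power of $\sigma$, and the equations $\sigma^{m}(x)-x=a$ on constant abelian varieties must be solvable in $E$ up to torsion. In particular, 4-amalgamation over $E$ implies $n$-amalgamation over $E$ for all $n$. We also show that, once the continuous logic imaginaries are added, $n$-amalgamation holds for all $n$ over all algebraically closed sets.
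\end{abstract}

\maketitle

\section{Introduction}

Ax's description \cite{Ax} of the theory of finite fields has two extensions that concern us here. The first is the theory $\ACFA$ of existentially closed difference fields, studied by Chatzidakis and Hrushovski in \cite{CH}, whose fixed fields are pseudofinite. The second is Hrushovski's continuous logic theory $\mathrm{PF}^{+}$ of pseudofinite fields with an additive character \cite{HrAx}. Both theories are simple, and both satisfy much more than the Independence Theorem: they have $n$-amalgamation for all $n$ over all algebraically closed sets. The higher amalgamation properties carry geometric information. For instance, 4-amalgamation is the hypothesis under which de Piro, Kim and Millar \cite{dPKM} obtain a group from a group configuration, and in stable theories Hrushovski \cite{HrGr} relates its failure to definable groupoids.

Taking up a proposal from \cite[Section 6.3]{HrAx}, Ludwig \cite{Lud} studied the combination $\ACFA^{+}$ of these two theories and showed that it is the limit theory of the fields $\overline{\mathbb{F}}_{q}$ with the Frobenius and the standard character of $\mathbb{F}_{q}$. Here amalgamation can fail. The central theorem of \cite{Lud} (Theorem 4.18 there) says that 3-amalgamation holds over an algebraically closed difference field $E$ if and only if $E$ is \emph{$\sigma$-AS-closed}, meaning that $\sigma(x)-x=a$ has a solution in $E$ for each $a\in E$. From it Ludwig derives simplicity, the identity component of the Kim-Pillay group and a classification of imaginaries.

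For $n\geq4$ two results from Ludwig's thesis \cite{LudT} are announced in \cite[Section 7.1]{Lud}: 4-amalgamation fails over some $\sigma$-AS-closed set, and $n$-amalgamation holds for all $n$ over models of $\ACFA$. (We quote them from that announcement and do not use them.) They leave open what happens between these two classes of sets. \emph{Over which algebraically closed sets does $n$-amalgamation hold? Does each $n$ impose a new condition? Are the imaginaries that repair 3-amalgamation enough to repair $n$-amalgamation?} We answer these three questions.

\subsection*{Presentation of main results}
All fields have characteristic $0$. Let $E$ be an algebraically closed difference subfield of a model of $\ACFA^{+}$, and write $\Fix_{m}(E)$ for the fixed field of $\sigma^{m}$ in $E$.

\begin{definition*}[See Definition \ref{deftoric}]
We call $E$ \emph{toric} if the following two conditions hold.
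\begin{itemize}
\item[(T1)] For all $d\geq 1$ and $g\in\GL_{d}(E)$ there are $r\geq1$ and $h\in\GL_{d}(E)$ such that the matrix $\sigma^{r}(h)^{-1}\sigma^{r-1}(g)\cdots\sigma(g)\,g\,h$ is diagonal.
\item[(T2)] For all $m\geq1$ and every abelian variety $J$ over $\Fix_{m}(E)$, the group $J(E)/(\sigma^{m}-1)J(E)$ is torsion.
\end{itemize}
\end{definition*}

The name records that the connected Galois groups of these difference equations are tori.

\begin{theoremintro}[See Theorem \ref{main}]\label{introA}
The following are equivalent.
\begin{enumerate}
\item $n$-amalgamation holds over $E$ for all $n$.
\item $n$-amalgamation holds over $E$ for some $n\geq4$.
\item Whenever $A$ and $B$ are algebraically closed difference fields, independent over $E$, every equation $\sigma(x)-x=a$ with $a\in A$ that is solvable in $AB$ is solvable in $A$.
\item $E$ is toric.
\end{enumerate}
\end{theoremintro}

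A failure of (3) gives an unsolvable amalgamation problem in every dimension $n\geq4$, by a relative version of the obstruction of Hrushovski and Ludwig. Next, (3) fails as soon as the Galois group of an equation $\sigma^{m}(x)=gx$ on an algebraic group has $\Ga$ as a \emph{subgroup}. Applied to $\GL_{d}$, this yields (T1). An abelian variety does not contain $\Ga$, but every nontrivial connected subgroup of its universal vector extension does, and this yields (T2).

For the converse we have to handle arbitrary difference field extensions of $E$. After a specialisation, (T2) forces the function fields that matter to have trivial Albanese variety. A fixed element of a compositum then has an essentially unique numerator and denominator. Their coefficients satisfy a linear difference equation, which (T1) diagonalises, and we conclude by taking the constant term of a Laurent expansion.

Models of $\ACFA$ are toric, so Theorem \ref{introA} contains the positive result announced in \cite{Lud}. Together with the case $n=3$ it gives the following, which also sharpens the announced counterexample.

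\begin{corollaryintro}[See Corollary \ref{three} and Examples \ref{exPV} and \ref{exmult}]
The set of $n\geq3$ such that $n$-amalgamation holds over $E$ is empty, is $\{3\}$, or contains all $n\geq3$. There is an $E$ in which every linear difference equation has a fundamental matrix but over which 4-amalgamation fails. There is an $E$ in which $\sigma(x)=2x$ has no nonzero solution but over which $n$-amalgamation holds for all $n$.
\end{corollaryintro}

Ludwig defines an expansion $\ACFA^{+}_{\mathrm{EI}}$ by one sort of imaginaries, which consists of a circle for each equation $\sigma(x)-x=a$. He proves that it has 3-amalgamation over all algebraically closed sets \cite[Corollary 6.8]{Lud}. In view of Theorem \ref{introA} one might expect that higher amalgamation requires further sorts. It does not.

\begin{theoremintro}[See Theorem \ref{mainEI}]\label{introC}
The theory $\ACFA^{+}_{\mathrm{EI}}$ has $n$-amalgamation for all $n$ over all algebraically closed sets.
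\end{theoremintro}

\subsection*{Structure of the article}
Section \ref{secprelim} collects the facts that we use. In Section \ref{secobs} we construct unsolvable amalgamation problems, and in Section \ref{sectoric} we show that they exist over every set that is not toric. Section \ref{secamalg} proves amalgamation over toric sets and completes the proof of Theorem \ref{introA}. Theorem \ref{introC} is proved in Section \ref{secEI}. Section \ref{secfurther} contains the examples and a remark on multiplicative characters.

\section{Preliminaries}\label{secprelim}

\subsection{Difference fields}

\begin{notation}
A difference field is a field of characteristic $0$ with an automorphism, usually written $\sigma$. We call it \emph{closed} if it is algebraically closed as a field. We put $\wp(x)=\sigma(x)-x$, $\Fix_{m}(K)=\{x\in K:\sigma^{m}(x)=x\}$, $\Fix(K)=\Fix_{1}(K)$ and $\Per(K)=\bigcup_{m}\Fix_{m}(K)$. The conjugate of a variety or morphism $V$ under a field automorphism $\tau$ is $V^{\tau}$.

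The letter $E$ always denotes a closed difference field. Extensions of $E$ are \emph{independent} if they are linearly disjoint over $E$. The compositum $AB$ of independent extensions is the fraction field of $A\otimes_{E}B$, so any family of extensions has independent copies. When we form the algebraic closure of an abstract difference field, we extend the automorphism to it in some way.
\end{notation}

\begin{fact}[Standard; see for instance \cite{CH}]\label{basic}
Let $K\subseteq L$ be difference fields.
\begin{enumerate}
\item $\Per(K)$ is the relative algebraic closure of $\Fix(K)$ in $K$.
\item $K$ and $\Fix(L)$ are linearly disjoint over $\Fix(K)$. The same holds with $\Per$ in place of $\Fix$.
\item If $K$ is closed and $V$ is a variety over $\Fix_{m}(K)$, then every $\sigma^{m}$-stable closed subvariety of $V_{K}$ is defined over $\Fix_{m}(K)$.
\end{enumerate}
\end{fact}

We will use two kinds of linear retractions. The first is implicit in the proof of \cite[Lemma 4.12]{Lud}.

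\begin{remark}\label{trace}
For a field $K$ let $\tr_{K}\colon K^{\alg}\to K$ send an element to the mean of its conjugates. This is a $K$-linear retraction, and it commutes with every automorphism of $K^{\alg}$ that preserves $K$. If $K/K_{0}$ is regular, then an element of $K_{0}^{\alg}$ has the same minimal polynomial over $K_{0}$ and over $K$, so $\tr_{K}(K_{0}^{\alg})\subseteq K_{0}$. This applies to $K=AB$ and $K_{0}=CB$ when $A$ and $B$ are independent over $E$ and $E\subseteq C=C^{\alg}\subseteq A$.
\end{remark}

\begin{remark}\label{coeff}
Let $\bar t=(t_{1},\dots,t_{r})$ be algebraically independent over $K$. For $\nu\in\mathbb{Z}^{r}$ and $f\in K(\bar t)$, let $[\bar t^{\nu}]f$ be the coefficient of $\bar t^{\nu}$ in the expansion of $f$ in $K((t_{1}))\cdots((t_{r}))$. The map $[\bar t^{\nu}]$ is $K$-linear and sends $K_{0}(\bar t)$ to $K_{0}$ for each subfield $K_{0}\subseteq K$. If $\nu_{j}\neq0$, it kills all $f$ not involving $t_{j}$. If $\tau$ is an automorphism of $K(\bar t)$ with $\tau(K)=K$ and $\tau(t_{j})=e_{j}t_{j}$, $e_{j}\in K$, then $[\bar t^{\nu}]\tau(f)=\bar e^{\,\nu}\,\tau([\bar t^{\nu}]f)$.
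\end{remark}

\subsection{Amalgamation in $\ACFA^{+}$}
A \emph{closed structure} is a closed difference field $A$ with a homomorphism $\Psi\colon(\Fix(A),+)\to S^{1}$. We do not need the axioms of $\ACFA^{+}$, only the following description of its types.

\begin{fact}[{\cite[Corollary 3.17 and Theorem 3.19]{Lud}}]\label{types}
Every closed structure embeds in a model of $\ACFA^{+}$. Two models of $\ACFA^{+}$ with a common closed substructure are elementarily equivalent over it.
\end{fact}

Fix a monster model $\UU\models\ACFA^{+}$ with $E\subseteq\UU$. All other fields are small. By Fact \ref{types}, every closed structure extending $E$ embeds in $\UU$ over $E$, and every embedding between closed substructures of $\UU$ is elementary. Since $S^{1}$ is divisible, characters extend from subgroups, and we use this without comment.

\begin{definition}\label{defamalg}
Let $[n]=\{1,\dots,n\}$. An \emph{$n$-amalgamation problem over $E$} consists of closed sets $A_{w}\subseteq\UU$ for $w\subsetneq[n]$, with $A_{\emptyset}=E$, and elementary maps $f_{vw}\colon A_{v}\to A_{w}$ for $v\subseteq w$, such that:
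\begin{itemize}
\item $f_{ww}=\mathrm{id}$ and $f_{vw}\circ f_{uv}=f_{uw}$;
\item for $w\neq\emptyset$, the images in $A_{w}$ of the $A_{\{i\}}$, $i\in w$, are independent over the image of $E$, and $A_{w}$ is the algebraic closure of their union.
\end{itemize}
A \emph{solution} is an extension of these data to $w=[n]$ with the same properties. We say that \emph{$n$-amalgamation holds over $E$} if every such problem has a solution.
\end{definition}

Enumerating the $A_{w}$ gives the formulation by systems of types used in \cite[Section 4]{Lud} and \cite[Section 2.1]{Sch}. Note that we do not include amalgamation in dimensions below $n$ in the definition.

\begin{notation}
An \emph{independent $n$-system} over $E$ is given by independent closed extensions $A_{1},\dots,A_{n}$ of $E$ inside a closed difference field. We then put $A_{w}=E(A_{i}:i\in w)^{\alg}$ and $F_{w}=\Fix(A_{w})$. We abbreviate $[n]\setminus\{i\}$ by $\widehat{i}$ and $[n]\setminus\{i,j\}$ by $\widehat{ij}$.
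\end{notation}

\begin{fact}[{\cite[(1.9)]{CH}; see \cite[Fact 4.7]{Lud}}]\label{acfa}
In $\ACFA$, every $n$-amalgamation problem over a closed difference field has a solution.
\end{fact}

Thus we may regard the difference fields of a problem in $\ACFA^{+}$ as the fields $A_{w}$, $w\subsetneq[n]$, of an independent $n$-system. The remaining data are characters $\Psi_{w}$ of the $F_{w}$ that are compatible under restriction, with $\Psi_{\emptyset}$ the given character of $\Fix(E)$. By Fact \ref{types}, every such family of characters defines a problem, and the problem is solvable if the $\Psi_{w}$ extend to a common character of $F_{[n]}$.

\subsection{Some facts on algebraic groups}

\begin{fact}[Chevalley; see \cite{Con}]\label{chev}
A connected algebraic group $H$ over a field $k$ of characteristic $0$ has a largest connected affine subgroup $H_{\aff}$. It is normal and defined over $k$, and $H/H_{\aff}$ is an abelian variety.
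\end{fact}

The group $H$ is \emph{semi-abelian} if $H_{\aff}$ is a torus. Homomorphic images of semi-abelian groups are semi-abelian.

\begin{fact}[{\cite[Chapter VII]{Serre}, \cite[Chapter I]{MM}}]\label{uve}
Let $J$ be an abelian variety over $k$. Then $\operatorname{Ext}(J,\Ga)\cong H^{1}(J,\mathcal{O}_{J})$, functorially in $J$, and this space has dimension $\dim J$. There is a commutative extension $\widetilde{J}$ of $J$ by a vector group, defined over $k$, of which every extension of $J$ by $\Ga$ over any field containing $k$ is a pushout. It is called the universal vector extension.
\end{fact}

\begin{fact}[{Albanese and Picard varieties; see \cite{Gro}}]\label{alb}
Let $X$ be an irreducible smooth projective variety over an algebraically closed field $E$, let $B=E(X)$, and let $K\supseteq E$ be algebraically closed.
\begin{enumerate}
\item There are an abelian variety $J$ over $E$ and $\xi\in J(B)$ such that, for each abelian variety $J'$ over $E$, every point of $J'(B)$ is uniquely of the form $h(\xi)+a$ with $h\in\operatorname{Hom}(J,J')$ and $a\in J'(E)$. We call $(J,\xi)$ an Albanese pair of $B/E$. The pair $(J_{K},\xi)$ is then an Albanese pair of $K(X)/K$.
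\item If $X$ is defined over a subfield $k$, then an Albanese pair is obtained from a $k$-morphism of $X$ to a torsor under an abelian variety over $k$, by choosing an $E$-point of the torsor as origin.
\item $\Pic^{0}(X)$ is dual to $J$. The map $\Pic(X)\to\Pic(X_{K})$ is injective, and $\Pic(X_{K})$ is generated by its image and $\Pic^{0}(X_{K})$.
\end{enumerate}
\end{fact}

By resolution of singularities, every finitely generated regular field extension in characteristic $0$ has a smooth projective model.

\section{Obstructions to higher amalgamation}\label{secobs}

\begin{definition}
We call $E$ \emph{$\sigma$-AS-inert} if $A\cap\wp(AB)=\wp(A)$ for all closed extensions $A$ and $B$ of $E$ that are independent over $E$.
\end{definition}

By Remark \ref{trace} we may replace $AB$ by $(AB)^{\alg}$ here. Taking $A=E$ shows that a $\sigma$-AS-inert field is $\sigma$-AS-closed.

The next proof starts from the relation $(z_{1}-z_{2})+(z_{2}-z_{3})+(z_{3}-z_{1})=0$ between three solutions of $\wp(x)=a$, as in \cite[Section 6.3]{HrAx} and \cite[Lemma 4.17]{Lud}. We place $a$ in a fourth vertex, and use generic fixed elements to spread the relation over the remaining vertices.

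\begin{proposition}\label{failure}
If $E$ is not $\sigma$-AS-inert, then $n$-amalgamation fails over $E$ for every $n\geq4$.
\end{proposition}

\begin{proof}
Take independent closed extensions $A$ and $B$, and $z\in AB$ with $\wp(z)=a\in A\setminus\wp(A)$. Form an independent $n$-system in which $A_{1},A_{2},A_{3}$ are copies of $B$, $A_{4}=A(t_{4})^{\alg}$, and $A_{j}=E(t_{j})^{\alg}$ for $j\geq5$. Here the $t_{j}$ are new transcendental elements fixed by $\sigma$. For $i\leq3$ let $z_{i}\in AA_{i}$ be the copy of $z$. Put $t=t_{4}\cdots t_{n}$ and
\[b_{3}=t(z_{1}-z_{2}),\qquad b_{1}=t(z_{2}-z_{3}),\qquad b_{2}=t(z_{3}-z_{1}).\]
Then $b_{i}\in F_{\widehat{i}}$ and $b_{1}+b_{2}+b_{3}=0$.

We claim that $b_{3}\notin S:=\sum_{j\neq3}F_{\widehat{3j}}$. Let $C=(AA_{1}A_{2})^{\alg}$ and $\bar t=(t_{4},\dots,t_{n})$, so that $A_{\widehat{3}}=C(\bar t)^{\alg}$. Consider
\[\lambda=[t_{4}\cdots t_{n}]\circ\tr_{C(\bar t)}\colon A_{\widehat{3}}\to C.\]
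By Remarks \ref{trace} and \ref{coeff}, $\lambda$ is additive and commutes with $\sigma$. It vanishes on $A_{\widehat{3j}}$ for $j\geq4$, it maps $A_{\widehat{32}}$ into $(AA_{1})^{\alg}$, and it maps $A_{\widehat{31}}$ into $(AA_{2})^{\alg}$. If $b_{3}\in S$, we therefore get $z_{1}-z_{2}=\lambda(b_{3})=u_{1}-u_{2}$ with $u_{i}\in\Fix((AA_{i})^{\alg})$. Then
\[z_{1}-u_{1}=z_{2}-u_{2}\in(AA_{1})^{\alg}\cap(AA_{2})^{\alg}=A,\]
and $\wp(z_{1}-u_{1})=a$. This contradicts $a\notin\wp(A)$ and proves the claim.

Extend the character of $\Fix(E)$ to a character $\Theta$ of $F_{[n]}$. By the claim there is a character $\eta$ of $F_{\widehat{3}}$ that is trivial on $S$ and has $\eta(b_{3})\neq1$. Put $\Psi_{\widehat{3}}=\eta\cdot\Theta|_{F_{\widehat{3}}}$, and $\Psi_{w}=\Theta|_{F_{w}}$ for all other $w\subsetneq[n]$. These characters are compatible, so they define an $n$-amalgamation problem. In any solution the $z_{i}$ and $t_{j}$ have well-defined images, so the images of $b_{1},b_{2},b_{3}$ have sum $0$. But $\Psi_{\widehat{1}}(b_{1})\Psi_{\widehat{2}}(b_{2})\Psi_{\widehat{3}}(b_{3})=\eta(b_{3})\neq1$. Hence there is no solution.
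\end{proof}

\section{Toric difference fields}\label{sectoric}

By an \emph{eigenvector} of a semilinear map we mean a nonzero vector that spans a stable line.

\begin{definition}\label{deftoric}
We call $E$ \emph{toric} if the following hold.
\begin{itemize}
\item[(T1)] Every $\sigma$-semilinear bijection of a finite-dimensional $E$-vector space has a positive power that admits a basis of eigenvectors.
\item[(T2)] For all $m\geq1$, every abelian variety $J$ over $\Fix_{m}(E)$ and every $a\in J(E)$, there are $N\geq1$ and $b\in J(E)$ with $\sigma^{m}(b)-b=Na$.
\end{itemize}
\end{definition}

Writing the semilinear map as $v\mapsto g^{-1}\sigma(v)$, and taking the eigenvectors as the columns of $h$, gives the form of (T1) stated in the introduction.

\begin{remark}\label{powers}
Condition (T1) implies the same statement for a $\sigma^{m}$-semilinear bijection $\varphi$ of a finite-dimensional space $W$. Indeed, view $W$ as a module over the skew Laurent ring $E[\sigma^{\pm m}]$, and let $V=E[\sigma^{\pm1}]\otimes_{E[\sigma^{\pm m}]}W$. For some $r$, (T1) says that $V$ is a sum of one-dimensional $E[\sigma^{\pm mr}]$-modules. Hence so is its submodule $W$.
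\end{remark}

Our aim in this section is to show that $\sigma$-AS-inert fields are toric. Let $\tau=\sigma^{m}$, let $G$ be an algebraic group over $\Fix_{m}(E)$, and let $g\in G(E)$. The solutions of the equation $\tau(x)=gx$ are the fixed points of $\phi(x)=g^{-1}\tau(x)$. We have
\[\phi^{r}(x)=g_{r}^{-1}\tau^{r}(x),\quad\text{where }g_{r}=\tau^{r-1}(g)\cdots\tau(g)\,g,\qquad\text{and}\qquad\phi^{r}(xu)=\phi^{r}(x)\,\tau^{r}(u).\]
The map $\phi$ is a homeomorphism of $G(E)$ for the Zariski topology. We call a Zariski closed set $Z\subseteq G_{E}$ \emph{periodic} for the equation if $\phi^{r}(Z)=Z$ for some $r\geq1$.

The next lemma is a form of the torsor theorem of Picard--Vessiot theory, for which see \cite[Chapter 1]{vdPS}. We give a proof because $G$ need not be linear and $\Fix(E)$ need not be algebraically closed.

\begin{lemma}\label{torsor}
Let $Z$ be minimal among the nonempty periodic closed subsets of $G_{E}$.
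\begin{enumerate}
\item $Z=zH$, where $z\in G(E)$ and $H$ is a connected algebraic subgroup defined over $\Per(E)$.
\item Let $L\supseteq E$ be closed and let $x\in G(L)$ satisfy $\tau(x)=gx$. Then there is $u\in G(\Per(L))$ such that $xu$ is a generic point of $Z$ over $E\Per(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\Per(E)$, which is algebraically closed, and choose $r$ with $\phi^{r}(Z)=Z$, that is, $\tau^{r}(Z)=g_{r}Z$. The irreducible components of $Z$ are periodic, so $Z$ is irreducible.

(1) Let $H=\{h\in G:Zh=Z\}$ and let $W$ be the closure of the constructible set $Z^{-1}Z$. Then $W$ is irreducible and contains $H$. It is $\tau^{r}$-stable, so it is defined over $P$, and therefore $G(P)\cap Z^{-1}Z$ is dense in $W$. For $h$ in this set, $Z\cap Zh$ is nonempty, closed and periodic. Thus $Z\subseteq Zh$, and $h\in H$ by dimension. It follows that $H=W$. So $H$ is connected and $Z=zH$ for any $z\in Z(E)$.

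(2) The variety $x^{-1}Z$ is $\tau^{r}$-stable, so it has a point $u$ over $\Per(L)$. Then $y=xu$ lies on $Z$ and is fixed by $\phi^{s}$ for some multiple $s$ of $r$. The locus of $y$ over $E$ is periodic, so it equals $Z$. Hence $E(y)=E(Z)$, and this field is $\tau^{s}$-stable.

Suppose that $f\in E(Z)\setminus E$ is fixed by a power of $\tau^{s}$. It takes some value $\lambda\in\QQ$ on its domain of definition. The closure of the fibre $f^{-1}(\lambda)$ is then a proper nonempty periodic closed subset of $Z$, which is impossible. So the periodic elements of $E(y)$ lie in $P$. By Fact \ref{basic}, $E(y)$ and $\Per(L)$ are linearly disjoint over $P$. Hence $E(y)$ and $E\Per(L)$ are linearly disjoint over $E$.
\end{proof}

\begin{proposition}\label{semiab}
Suppose that $E$ is $\sigma$-AS-inert. Let $G_{0}$ be a connected algebraic group over $\Fix_{m}(E)$ and let $g\in G_{0}(E)$. Then the equation $\sigma^{m}(x)=gx$ has a periodic closed set $z_{0}H_{0}$, where $z_{0}\in G_{0}(E)$ and $H_{0}$ is a semi-abelian subgroup defined over $\Per(E)$.
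\end{proposition}

\begin{proof}
Let $G=G_{0}\times G_{0}^{\sigma}\times\dots\times G_{0}^{\sigma^{m-1}}$ and $\tilde g=(g,\sigma(g),\dots,\sigma^{m-1}(g))$. Let $zH$ be a minimal nonempty periodic closed set for $\sigma^{m}(x)=\tilde gx$, as in Lemma \ref{torsor}. It suffices to show that $H$ is semi-abelian, because we can then project to the first factor. Suppose that it is not.

\emph{Step 1: an equation for $\sigma$.} On the points of $G$ in difference fields extending $E$, define
\[\sigma_{G}(y_{0},\dots,y_{m-1})=(\sigma(y_{m-1}),\sigma(y_{0}),\dots,\sigma(y_{m-2})),\qquad\psi(y)=\gamma^{-1}\sigma_{G}(y),\]
where $\gamma=(g,1,\dots,1)$. Then $\psi(yh)=\psi(y)\sigma_{G}(h)$. Let $x=(x_{0},\dots,x_{m-1})$ be a generic point of $G$ over $E$. Extend $\sigma$ to $E(x)$ by $\sigma(x_{j})=x_{j+1}$ for $j<m-1$ and $\sigma(x_{m-1})=gx_{0}$. Then $\psi(x)=x$ and $\sigma^{m}(x)=\tilde gx$.

Let $L\models\ACFA$ contain $E(x)$, and put $F=\Fix(L)$ and $E'=(EF)^{\alg}$. The field $F$ is pseudofinite, and $\Fix_{m}(L)/F$ is cyclic of degree $m$ with generator $\sigma$. We give $G$ the $F$-structure of the Weil restriction of $G_{0}$ from $\Fix_{m}(L)$ to $F$. For this structure, $\sigma$ acts by $\sigma_{G}$ on the points of $G$ in any difference field extending $E'$.

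\emph{Step 2: a copy of $\Ga$ over $F$.} By Lemma \ref{torsor}(2) there is $u\in G(F^{\alg})$ such that the locus of $x$ over $E'$ is $Y=zHu^{-1}$. Thus $Y=xH'$ with $H'=uHu^{-1}$. Since $\psi(x)=x$ and $\sigma(E')=E'$, we have $\psi(Y)=Y$. Hence $\sigma_{G}(H')=H'$, so $H'$ is defined over $F$.

The $F$-group $H'_{\aff}$ is not a torus. Its variety of Borel subgroups is absolutely irreducible and defined over $F$, so it has an $F$-point, as $F$ is pseudo-algebraically closed. The unipotent radical of the corresponding Borel subgroup is defined over $F$ and is nontrivial (see \cite[\S11]{Bor}). Exponentiating a nonzero $F$-rational element of its Lie algebra gives an $F$-isomorphism $\iota$ of $\Ga$ onto a subgroup $U\subseteq H'$.

\emph{Step 3: an unsolvable equation.} Let $\bar x$ be the image of $x$ in $G/U$. As $\sigma(\bar x)=\gamma\bar x$, the field $A=E'(\bar x)^{\alg}$ is a closed difference subfield of $L$. Its transcendence degree over $E'$ is $\dim Y-1$, so $x\notin G(A)$. The curve $xU$ is defined over $A$ and is $\psi$-stable. Choose an $A$-point $y$ on it, and write $\psi(y)=y\,\iota(-a)$ with $a\in A$. For $s$ in any difference field extending $A$ we have $\psi(y\,\iota(s))=y\,\iota(\sigma(s)-a)$. Therefore
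\begin{equation}\label{fixeq}
y\,\iota(s)\text{ is fixed by }\psi\iff\wp(s)=a.
\end{equation}
Write $x=y\,\iota(s_{0})$. Then $s_{0}\in L\setminus A$ and $\wp(s_{0})=a$. The solutions of $\wp(s)=a$ in $L$ form the set $s_{0}+F$, and $F\subseteq A$. So $a\notin\wp(A)$.

\emph{Step 4: an independent extension solves it.} Let $B$ be a copy of $L$ that is independent from $A$ over $E$. Let $x'\in G(B)$ be the copy of $x$, and put $M=(AB)^{\alg}$. Then $\psi(x')=x'$, so
\[\sigma_{G}(x'^{-1}yU)=\psi(x')^{-1}\psi(y)U=x'^{-1}yU.\]
Thus $x'^{-1}yU$ is a $U$-torsor defined over $\Fix(M)\supseteq F$. By the additive form of Hilbert's Theorem 90 it has a point $v$ with $\sigma_{G}(v)=v$. Then $x'v$ is an $M$-point of $yU$ that is fixed by $\psi$, and \eqref{fixeq} gives $a\in\wp(M)$. This contradicts the assumption that $E$ is $\sigma$-AS-inert.
\end{proof}

\begin{corollary}\label{inerttoric}
If $E$ is $\sigma$-AS-inert, then it is toric.
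\end{corollary}

\begin{proof}
(T1) Consider the map $\varphi(v)=g^{-1}\sigma(v)$ on $E^{d}$, and apply Proposition \ref{semiab} with $G_{0}=\GL_{d}$ and $m=1$. Then $H_{0}$ is a torus, so $D=c^{-1}H_{0}c$ consists of diagonal matrices for some $c\in\GL_{d}(\Per(E))$. With $h=z_{0}c$, the set $hD=z_{0}H_{0}c$ is periodic. So $\phi^{r}(h)\in hD$ for some $r$, which says that the columns of $h$ are eigenvectors of $\varphi^{r}$.

(T2) Let $\tau=\sigma^{m}$. Apply Proposition \ref{semiab} to the universal vector extension $G_{0}=\widetilde{J}$ and to a lift $g\in\widetilde{J}(E)$ of $a$. We claim that $H_{0}$ is trivial. Its intersection with the kernel of $\widetilde{J}\to J$ is a vector group inside a semi-abelian group, so it is trivial. Hence $H_{0}$ maps isomorphically onto an abelian subvariety $J'\subseteq J$, and $\widetilde{J}$ splits over $J'$. By Fact \ref{uve}, the restriction $H^{1}(J,\mathcal{O}_{J})\to H^{1}(J',\mathcal{O}_{J'})$ is zero. It is also surjective, because by Poincar\'e reducibility some homomorphism $J\to J'$ restricts on $J'$ to multiplication by a positive integer. So $J'=0$, as claimed.

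Thus $z_{0}$ is a periodic point. Its image $b\in J(E)$ satisfies $\tau^{r}(b)-b=a+\tau(a)+\dots+\tau^{r-1}(a)$ for some $r\geq 1$. Reducing modulo $(\tau-1)J(E)$ gives $ra\in(\tau-1)J(E)$.
\end{proof}

\section{$n$-amalgamation over toric sets}\label{secamalg}

\subsection{Fixed elements of a compositum}

\begin{convention}
In this subsection we fix $m\geq1$ and work with difference fields extending $(E,\sigma^{m})$. We call them \emph{$\sigma^{m}$-extensions} and write $\tau$ for their automorphism. The words fixed and periodic refer to $\tau$. Finite generation is always meant in the sense of fields.
\end{convention}

A finitely generated $\sigma^{m}$-extension $B$ is \emph{isotrivial} if there is a closed $\sigma^{m}$-extension $K$, independent from $B$, such that $KB$ is generated over $K$ by fixed elements. This notion, and the canonical base argument in the next lemma, belong to the theory of quantifier-free internality; see \cite{CHII} and \cite{KM}.

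\begin{lemma}\label{cb}
Let $A$ and $B$ be independent $\sigma^{m}$-extensions and let $c\in AB$ be fixed. There is a finitely generated isotrivial $\sigma^{m}$-extension $B_{0}\subseteq B$ with $c\in AB_{0}$.
\end{lemma}

\begin{proof}
Take a finite tuple $y$ from $A$ with $c\in B(y)$. The extension $B(y)/B$ is regular, so the locus $\Gamma$ of $(y,c)$ over $B$ is absolutely irreducible. Let $B_{0}$ be generated over $E$ by the field of definition of $\Gamma$. For a field $E\subseteq B'\subseteq B$, the variety $\Gamma$ is defined over $B'$ if and only if $B'(y,c)$ and $B$ are linearly disjoint over $B'$. This holds if $c\in AB'$. Conversely, it implies that $B'(y,c)$ and $B(y)$ are linearly disjoint over $B'(y)$, and hence that $c\in B'(y)$. So $B_{0}$ is the smallest $B'$ with $c\in AB'$. As $c$ is fixed, $\tau(B_{0})=B_{0}$.

Take copies $A^{(j)}$, $j\in\mathbb{N}$, of $A$ that together with $B$ form an independent family, and let $K$ be the algebraic closure of their compositum. Let $(y^{(j)},c^{(j)})$ be the copy of $(y,c)$ in $A^{(j)}B_{0}$. These are infinitely many independent generic points of $\Gamma$ over $B$, so they are Zariski dense in $\Gamma$. Hence $\Gamma$ is defined over the field that they generate, and $KB_{0}=K(c^{(j)}:j\in\mathbb{N})$.
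\end{proof}

\begin{lemma}\label{albzero}
Assume \textup{(T2)}. Let $B$ be a finitely generated isotrivial $\sigma^{m}$-extension with $\Per(B)\subseteq E$, and let $(J,\xi)$ be an Albanese pair of $B/E$. Then $J=0$.
\end{lemma}

\begin{proof}
Suppose that $J\neq0$. Since $(J^{\tau},\tau(\xi))$ is also an Albanese pair, there is an isomorphism $\rho\colon J\to J^{\tau}$ with $\tau(\xi)-\rho(\xi)\in J^{\tau}(E)$. The map $\theta=\rho^{-1}\circ\tau$ is a group automorphism of $J(B)$ preserving $J(E)$, and $\theta(\xi)-\xi\in J(E)$. We first show that, in suitable coordinates, a power of $\theta$ is a power of $\tau$.

Let $K$ witness isotriviality and let $k$ be its fixed field. We have $KB=K(\bar c)$ for a finite tuple $\bar c$ of fixed elements. By Fact \ref{basic}, $k(\bar c)$ is linearly disjoint from $K$ over $k$, and in particular is regular over $k$. Apply Fact \ref{alb}(2) to a smooth projective model of $k(\bar c)/k$. It gives an Albanese pair $(J_{0},\xi_{0})$ of $KB/K$ with $J_{0}$ defined over $k$ and $\tau(\xi_{0})-\xi_{0}\in J_{0}(K)$. Let $h\colon J_{K}\to(J_{0})_{K}$ be the isomorphism with $\xi_{0}-h(\xi)\in J_{0}(K)$. Modulo $J_{0}(K)$ we have $h(\xi)\equiv\tau(h(\xi))\equiv h^{\tau}(\rho(\xi))$. Therefore $h^{\tau}\circ\rho=h$.

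Let $\mathcal{L}_{0}$ be a very ample line bundle on $J_{0}$ over $k$. The very ample bundle $h^{*}\mathcal{L}_{0}\otimes[-1]^{*}h^{*}\mathcal{L}_{0}$ comes from a bundle $\mathcal{L}$ on $J$. This follows from Fact \ref{alb}(3), because $[-1]^{*}$ acts on $\Pic^{0}(J_{K})$ by inversion. From $h^{\tau}\circ\rho=h$ we get $\rho^{*}\mathcal{L}^{\tau}\cong\mathcal{L}$, first over $K$ and then over $E$. Embed $J$ in $\mathbb{P}^{d}$ by the complete linear system of $\mathcal{L}$. Then $\rho$ is induced by an element of $\PGL_{d+1}(E)$. So, for any choice of coordinates, each $\theta^{r}$ is the composite of the coordinatewise map $\tau^{r}$ and a projective linear map.

The torsion points of $J(E)$ are dense in $J$, and each has a finite $\theta$-orbit. Since $J$ is irreducible and lies in no hyperplane, we can choose $d+2$ of them in general position. Take coordinates in which they form the standard frame, and take $r$ such that $\theta^{r}$ fixes them. The projective linear part of $\theta^{r}$ then fixes the frame, so $\theta^{r}=\tau^{r}$. Consequently $J$, with its group law, is defined over $\Fix_{mr}(E)$, and $a=\tau^{r}(\xi)-\xi$ lies in $J(E)$.

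By (T2) there are $N\geq1$ and $b\in J(E)$ with $\tau^{r}(b)-b=Na$. The point $N\xi-b\in J(B)$ is fixed by $\tau^{r}$, so it is rational over $\Per(B)\subseteq E$. The uniqueness in Fact \ref{alb}(1) now shows that multiplication by $N$ is zero on $J$, a contradiction.
\end{proof}

For a $\sigma^{m}$-extension $B$, put
\[\Lambda(B)=\{t\in B^{\times}:\tau^{s}(t)/t\in E\text{ for some }s\geq1\}.\]
This is a subgroup of $B^{\times}$ containing $E^{\times}$.

\begin{proposition}\label{structure}
Let $E$ be toric. Let $A$ and $B$ be independent $\sigma^{m}$-extensions, with $A$ closed and $\Per(B)\subseteq E$. Then every fixed element of $AB$ lies in $A(\Lambda(B))$.
\end{proposition}

\begin{proof}
Let $c\in AB$ be fixed and nonzero. By Lemma \ref{cb} we may assume that $B$ is finitely generated and isotrivial. Let $X$ be a smooth projective model of $B/E$. By Lemma \ref{albzero} and Fact \ref{alb}, the map $\Pic(X)\to\Pic(X_{A})$ is an isomorphism.

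Call a divisor of $X_{A}$ \emph{constant} if it comes from $X$. The $\tau$-stable ring $R=A\otimes_{E}B$ is the union of the rings $\mathcal{O}(V_{A})$, for $V\subseteq X$ affine, open and nonempty. So it consists of the rational functions on $X_{A}$ whose polar divisor is constant. A unit of $R$ has a constant divisor, and this divisor is already principal on $X$. Hence $R^{\times}=A^{\times}B^{\times}$.

Let $D$ be the polar divisor of $c$ on $X_{A}$. It is linearly equivalent to a constant divisor, so there is $q\in (AB)^{\times}$ such that $\operatorname{div}(q)-D$ is constant. Comparing orders along the nonconstant prime divisors, we find that $q$ and $p=cq$ lie in $R$ and that
\[\{f\in R:fc\in R\}=qR.\]
This ideal is $\tau$-stable because $c$ is fixed. Thus there are $\alpha\in A^{\times}$ and $\beta\in B^{\times}$ with
\[\tau(q)=\alpha\beta q,\qquad\tau(p)=\alpha\beta p.\]

Let $W$ be the smallest $E$-subspace of $B$ with $p,q\in A\otimes_{E}W$. It is finite-dimensional and nonzero. The corresponding subspace for the pair $\tau(p),\tau(q)$ equals both $\tau(W)$ and $\beta W$. So $\varphi(w)=\beta^{-1}\tau(w)$ is a $\sigma^{m}$-semilinear bijection of $W$. By (T1) and Remark \ref{powers}, $W$ has a basis $w_{0},\dots,w_{l}$ of eigenvectors of some power $\varphi^{s}$. Since $\varphi^{s}=\beta_{s}^{-1}\tau^{s}$ for some $\beta_{s}\in B^{\times}$, the quotients $w_{j}/w_{0}$ lie in $\Lambda(B)$. Therefore $c=(p/w_{0})/(q/w_{0})\in A(\Lambda(B))$.
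\end{proof}

\begin{lemma}\label{indep}
Let $B$ be a $\sigma^{m}$-extension with $\Per(B)\subseteq E$. Every finite subset of $\Lambda(B)$ lies in a field $E(t_{1},\dots,t_{r})$, where the $t_{j}\in\Lambda(B)$ are algebraically independent over $E$.
\end{lemma}

\begin{proof}
The group $\Lambda(B)/E^{\times}$ is torsion-free because $E$ is algebraically closed. Let $t_{1},\dots,t_{r}$ lift a basis of the subgroup generated by the given set. It suffices to show that elements of $\Lambda(B)$ in distinct cosets of $E^{\times}$ are linearly independent over $E$. If not, take a shortest relation and normalise it to $1+u_{2}+\dots+u_{l}=0$, where $l\geq2$ and the terms lie in distinct cosets. Choose $s$ such that $\tau^{s}(u_{j})=e_{j}u_{j}$ with $e_{j}\in E$ for all $j$. Then $\sum_{j\geq2}(e_{j}-1)u_{j}=0$, so all $e_{j}=1$ by minimality. Thus $u_{2}\in\Per(B)\subseteq E$, a contradiction.
\end{proof}

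\subsection{Descent of additive relations}

The following proposition takes the place of the coheir argument that is available over a model.

\begin{proposition}\label{descent}
Let $E$ be toric. Let $A$ and $B$ be independent closed extensions of $E$ inside a closed difference field, and let $C_{1},\dots,C_{l}$ be closed difference fields with $E\subseteq C_{i}\subseteq A$. Then
\[A\cap\sum_{i=1}^{l}\Fix\bigl((C_{i}B)^{\alg}\bigr)=\sum_{i=1}^{l}\Fix(C_{i}).\]
\end{proposition}

\begin{proof}
Only the inclusion from left to right needs proof. Let $b$ belong to the left-hand side. A \emph{witness} consists of some $m\geq1$, a finitely generated $\sigma^{m}$-extension $(B',\tau)$ independent from $A$, and $\tau$-fixed elements $c_{i}\in C_{i}B'$ with $b=\sum_{i}c_{i}$. Here $\tau$ acts on $A$ as $\sigma^{m}$. Applying $\tr_{AB}$ and then Lemma \ref{cb} shows that there is a witness with $m=1$. Choose a witness for which the transcendence degree of $B'/E$ is minimal. We may replace $\tau$ by a positive power at any time.

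\emph{Step 1: $\Per(B')\subseteq E$.} Otherwise we may assume that some $t\in B'\setminus E$ is fixed by $\tau$. We will specialise $t$ to a rational number. Choose a finitely generated normal $E$-algebra $S$ that contains $t$ and has fraction field $B'$. As $S$ and $\tau(S)$ have the same fraction field, there are nonzero $s\in S$ and $s'\in\tau(S)$ with $S[1/s]=\tau(S)[1/s']$. Write $c_{i}=p_{i}/q_{i}$ with $p_{i},q_{i}\in C_{i}\otimes_{E}S$. Let $s_{i}\in S$ be a nonzero coefficient of $q_{i}$ with respect to an $E$-basis of $C_{i}$.

For $\lambda\in\QQ$ let $\mathcal{V}_{\lambda}(S)$ be the finite set of valuation rings $S_{\mathfrak{p}}$, where $\mathfrak{p}$ is a prime of height one containing $t-\lambda$. These sets are pairwise disjoint, and all but finitely many are nonempty. A nonzero element lies in only finitely many primes of height one. So we can choose $\lambda$ such that $\mathcal{V}_{\lambda}(S)\neq\emptyset$, the elements $s,s_{1},\dots,s_{l}$ are units in all members of $\mathcal{V}_{\lambda}(S)$, and $s'$ is a unit in all members of $\mathcal{V}_{\lambda}(\tau(S))$. Then
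\[\tau(\mathcal{V}_{\lambda}(S))=\mathcal{V}_{\lambda}(\tau(S))=\mathcal{V}_{\lambda}(S[1/s])=\mathcal{V}_{\lambda}(S).\]
After passing to a power, $\tau$ stabilises some $\mathcal{O}\in\mathcal{V}_{\lambda}(S)$. Its residue field $B''$ is a finitely generated $\sigma^{m}$-extension of smaller transcendence degree.

The residue map $A\otimes_{E}\mathcal{O}\to A\otimes_{E}B''$ has a domain as its target. It therefore extends to a homomorphism from the localisation at its kernel to the field $AB''$. This homomorphism is $A$-linear and commutes with $\tau$. By the choice of $s_{i}$, the element $q_{i}$ is not in the kernel. So the images of the $c_{i}$ are fixed elements of $C_{i}B''$ with sum $b$. This contradicts minimality.

\emph{Step 2: taking constant terms.} By Proposition \ref{structure} and Lemma \ref{indep}, there is a tuple $\bar t$ from $\Lambda(B')$, algebraically independent over $E$ and hence over $A$, with $c_{i}\in C_{i}(\bar t)$ for all $i$. We may assume that $\tau(t_{j})/t_{j}\in E$ for all $j$. By Remark \ref{coeff}, the constant terms $b_{i}=[\bar t^{0}]c_{i}$ lie in $\Fix_{m}(C_{i})$ and have sum $b$. Finally $\sigma(b)=b$, so
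\[b=\sum_{i=1}^{l}\frac{1}{m}\sum_{j=0}^{m-1}\sigma^{j}(b_{i})\in\sum_{i=1}^{l}\Fix(C_{i}).\qedhere\]
\end{proof}

\begin{theorem}\label{main}
For a closed set $E$ in a model of $\ACFA^{+}$ the following are equivalent.
\begin{enumerate}
\item $n$-amalgamation holds over $E$ for all $n$.
\item $n$-amalgamation holds over $E$ for some $n\geq4$.
\item $E$ is $\sigma$-AS-inert.
\item $E$ is toric.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(3) is Proposition \ref{failure}, and (3)$\Rightarrow$(4) is Corollary \ref{inerttoric}.

Assume (4). By Fact \ref{acfa}, an $n$-amalgamation problem is given by an independent $n$-system and compatible characters $\Psi_{w}$ of $F_{w}$, $w\subsetneq[n]$. We show by induction on $j$ that $\Psi_{\widehat{1}},\dots,\Psi_{\widehat{j}}$ extend to a common character of $\sum_{i\leq j}F_{\widehat{i}}$. This is clear for $j=1$. For $j>1$, Proposition \ref{descent} with $A=A_{\widehat{j}}$, $B=A_{j}$ and $C_{i}=A_{\widehat{ij}}$ gives
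\[F_{\widehat{j}}\cap\sum_{i<j}F_{\widehat{i}}=\sum_{i<j}F_{\widehat{ij}}.\]
On each $F_{\widehat{ij}}$, both $\Psi_{\widehat{j}}$ and the character already constructed restrict to $\Psi_{\widehat{ij}}$. So the two characters agree on the intersection of their domains, and they extend to the sum. The character obtained for $j=n$ extends to $F_{[n]}$, and Fact \ref{types} yields a solution.
\end{proof}

\begin{corollary}\label{three}
The set of $n\geq3$ for which $n$-amalgamation holds over $E$ is empty if $E$ is not $\sigma$-AS-closed. It is $\{3\}$ if $E$ is $\sigma$-AS-closed but not toric. It contains all $n\geq3$ if $E$ is toric, and in particular if $(E,\sigma)\models\ACFA$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with \cite[Theorem 4.18]{Lud}, recalling that $\sigma$-AS-inert fields are $\sigma$-AS-closed. By Step 1 of the proof of Proposition \ref{semiab}, every equation $\sigma^{m}(x)=gx$ on a connected group has a solution in some extension of $E$. If $E\models\ACFA$ it has one in $E$, which gives (T1) and (T2).
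\end{proof}

\section{$n$-amalgamation with $\sigma$-AS-imaginaries}\label{secEI}

In this section we write $S^{1}$ additively. By saturation, $\Psi\colon\Fix(\UU)\to S^{1}$ is onto. The additional sort of $\ACFA^{+}_{\mathrm{EI}}$ \cite[Definition 6.3]{Lud} is then $\HH=\UU/\ker\Psi$, with quotient map $\pi\colon\UU\to\HH$. We identify $\pi(\Fix(\UU))$ with $S^{1}$ by means of $\Psi$. The map $\wp$ factors through $\HH$. For closed $A\subseteq\UU$ put $\HH_{A}=\{h\in\HH:\wp(h)\in A\}$. This group contains $\pi(A)$ and fits into an exact sequence
\begin{equation}\label{ses}
0\longrightarrow S^{1}\longrightarrow\HH_{A}\overset{\wp}{\longrightarrow}A\longrightarrow0,
\end{equation}
which splits because $S^{1}$ is divisible.

\begin{fact}[{\cite[Corollary 4.24, Lemma 6.6 and Definition 6.7]{Lud}}]
The algebraically closed sets of $\ACFA^{+}_{\mathrm{EI}}$ are the pairs $(A,\HH_{A})$ with $A$ closed, and such a pair is interdefinable with the bounded closure of $A$. Independence of such pairs is independence of their field parts.
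\end{fact}

Amalgamation problems in $\ACFA^{+}_{\mathrm{EI}}$ are defined as in Definition \ref{defamalg}, with these pairs in place of closed fields. We first describe the elementary maps. The lemma is a reformulation of \cite[Lemma 5.5 and Theorem 5.11]{Lud}, and the proof follows the same idea.

\begin{lemma}\label{elem}
A map $(f,\theta)\colon(A,\HH_{A})\to(A',\HH_{A'})$ is elementary if and only if $f$ is an embedding of difference fields and $\theta$ is a homomorphism such that
\[\theta|_{S^{1}}=\mathrm{id},\qquad\wp\circ\theta=f\circ\wp,\qquad\theta\circ\pi=\pi\circ f\ \text{ on }A.\]
\end{lemma}

\begin{proof}
Restrictions of automorphisms of $\UU$ satisfy these conditions. Conversely, the conditions imply that $f$ preserves $\Psi$, so $f$ extends to an automorphism of $\UU$. Composing with its inverse, we may assume that $f=\mathrm{id}_{A}$. Then $\theta(h)=h+\eta(\wp(h))$ for a homomorphism $\eta\colon A\to S^{1}$ that vanishes on $\wp(A)$.

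Choose a closed $M$ with $A\subseteq M\subseteq\UU$ and $A\subseteq\wp(M)$. Let $x\mapsto x'$ be an $A$-isomorphism onto an abstract copy $M'$ that is independent from $M$ over $A$. The elements $x'-y$ with $x,y\in M$ and $\wp(x)=\wp(y)\in A$ form a subgroup of $\Fix(MM')$. On this subgroup define
\[\Psi^{*}(x'-y)=\eta(\wp(x))+\Psi(x-y).\]
This is a well-defined character, since $x'=y$ forces $x=y\in A$. It agrees with $\Psi$ on $\Fix(M)$, and $\Psi^{*}(x')=\Psi(x)$ for $x\in\Fix(M)$. Extend it to the fixed field of $(MM')^{\alg}$, and embed the resulting closed structure in $\UU$ over $M$. Now $x\mapsto x'$ extends to an automorphism of $\UU$ over $A$. This automorphism agrees with $\theta$ on $S^{1}$, and on $\pi(x)$ for all $x\in M$ with $\wp(x)\in A$. These elements generate $\HH_{A}$.
\end{proof}

The second ingredient is a well-known property of independent systems of algebraically closed fields; compare \cite[(1.9)]{CH} and \cite[Lemma 4.16]{Lud}.

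\begin{lemma}\label{decomp}
In an independent $n$-system there are additive subgroups $D_{v}\subseteq A_{v}$ such that $A_{w}=\bigoplus_{v\subseteq w}D_{v}$ for all $w\subseteq[n]$.
\end{lemma}

\begin{proof}
We first check that $A_{w}\cap\sum_{v\in I}A_{v}=\sum_{v\in I}A_{v\cap w}$ for every family $I$ of subsets of $[n]$. Suppose that $b=\sum_{v\in I}c_{v}\in A_{w}$ with $c_{v}\in A_{v}$, and put $B=A_{[n]\setminus w}$. Applying $\tr_{A_{w}B}$ gives $b=\sum_{v}p_{v}/q_{v}$ with $p_{v},q_{v}\in A_{v\cap w}\otimes_{E}S$, for some finitely generated $E$-algebra $S\subseteq B$. Evaluating at an $E$-point of $S$ at which no $q_{v}$ vanishes gives $b\in\sum_{v}A_{v\cap w}$.

Now let $D_{w}$ be a $\QQ$-linear complement of $\sum_{v\subsetneq w}A_{v}$ in $A_{w}$. By induction, $A_{w}=\sum_{v\subseteq w}D_{v}$. Suppose that $\sum_{v}d_{v}=0$ with $d_{v}\in D_{v}$, and that $w$ is maximal with $d_{w}\neq0$. Then $d_{w}\in A_{w}\cap\sum_{v\not\supseteq w}A_{v}=\sum_{v\subsetneq w}A_{v}$, a contradiction.
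\end{proof}

\begin{theorem}\label{mainEI}
The theory $\ACFA^{+}_{\mathrm{EI}}$ has $n$-amalgamation for all $n$ over every algebraically closed set.
\end{theorem}

\begin{proof}
Let a problem over $(E,\HH_{E})$ be given, with sets $(A_{w},\HH_{w})$ and maps $(f_{vw},\theta_{vw})$. We regard $\HH_{w}=\HH_{A_{w}}$ as an abstract group that comes with the sequence \eqref{ses} and with the map $\pi_{w}\colon A_{w}\to\HH_{w}$. By Fact \ref{acfa} we may identify the $A_{w}$ with the fields of an independent $n$-system, so that the $f_{vw}$ become inclusions. Put $A=A_{[n]}$.

Take subgroups $D_{v}$ as in Lemma \ref{decomp}, and additive sections $s_{v}\colon D_{v}\to\HH_{v}$ of $\wp$ for $v\subsetneq[n]$. Then
\[\HH_{w}=S^{1}\oplus\bigoplus_{v\subseteq w}\theta_{vw}(s_{v}(D_{v})).\]
Let $\rho_{w}\colon\HH_{w}\to S^{1}$ be the projection. We have $\rho_{w}\circ\theta_{vw}=\rho_{v}$. So the maps $\chi_{w}=\rho_{w}\circ\pi_{w}$ are compatible characters of the full additive groups $A_{w}$, and $\chi_{w}$ extends the given character of $\Fix(A_{w})$. By Lemma \ref{decomp} they have a common extension $\chi\colon A\to S^{1}$.

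Give $A$ the character $\chi|_{\Fix(A)}$ and embed it in $\UU$ by Fact \ref{types}. The rule $s+\pi(x)\mapsto s+\chi(x)$ is well defined on $S^{1}+\pi(A)$, because $\pi(x)\in S^{1}$ implies that $x\in\Fix(A)$ and $\pi(x)=\chi(x)$. Extend it to a homomorphism $\rho\colon\HH_{A}\to S^{1}$. We obtain isomorphisms
\[(\rho_{w},\wp)\colon\HH_{w}\to S^{1}\times A_{w},\qquad(\rho,\wp)\colon\HH_{A}\to S^{1}\times A.\]
In these coordinates the $\theta_{vw}$ are inclusions, and both $\pi_{w}$ and $\pi$ are given by $x\mapsto(\chi(x),\wp(x))$. By Lemma \ref{elem}, the inclusions $A_{w}\subseteq A$ and $S^{1}\times A_{w}\subseteq S^{1}\times A$ define elementary maps $(A_{w},\HH_{w})\to(A,\HH_{A})$. They form a solution.
\end{proof}

\section{Examples and further remarks}\label{secfurther}

Fix an $\aleph_{0}$-saturated model $L\models\ACFA$ inside $\UU$ and put $F=\Fix(L)$. We consider closed fields $E$ with $F\subseteq E\subseteq L$, so that $\Per(L)\subseteq E$. Let $G$ be a connected algebraic group over $\Fix_{m}(E)$ and let $g\in G(E)$. The equation $\sigma^{m}(x)=gx$ has a solution $x\in G(L)$. The point $u$ of Lemma \ref{torsor}(2) now lies in $G(E)$. So the locus of $x$ over $E$ is itself a minimal nonempty periodic closed set, and we write it as $zH$.

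\begin{lemma}\label{unit}
In this situation let $K$ be a $\sigma^{m}$-stable field with $E\subseteq K\subseteq E(x)$, and let $t\in K^{\alg}$ be nonzero with $\sigma^{m}(t)/t\in E$. Then there are $N\geq1$, $e\in E^{\times}$ and a homomorphism $\chi\colon H\to\mathbb{G}_{m}$ such that $t^{N}=e\,\chi(z^{-1}x)\in K$.
\end{lemma}

\begin{proof}
Let $N=[K(t):K]$ and let $t'\in K$ be the norm of $t$. Then $\sigma^{m}(t')/t'=(\sigma^{m}(t)/t)^{N}$, so $t^{N}/t'\in\Per(L)\subseteq E$. Thus $t^{N}\in K$ is a rational function on $zH$. The support of its divisor is periodic, and hence empty. By a theorem of Rosenlicht \cite{Ros}, an invertible regular function on a connected algebraic group is a constant multiple of a homomorphism to $\mathbb{G}_{m}$.
\end{proof}

\subsection{Two examples}

\begin{example}\label{exPV}
\emph{Solving all linear difference equations does not give 4-amalgamation.} Let $J$ be an elliptic curve over $\QQ$ with a point $a\in J(\QQ)$ of infinite order, and take $\xi\in J(L)$ with $\sigma(\xi)=\xi+a$. Then $\xi$ is not periodic, so $\xi\notin J(F^{\alg})$. Let $E$ be maximal among the closed fields between $F$ and $L$ with $\xi\notin J(E)$.

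If $Na=\sigma(b)-b$ with $N\geq1$ and $b\in J(E)$, then $N\xi-b\in J(F)$, and so $\xi\in J(E)$. Hence (T2) fails for $a$, and $n$-amalgamation fails over $E$ for all $n\geq4$.

Now let $x\in\GL_{d}(L)$ solve $\sigma(x)=gx$ with $g\in\GL_{d}(E)$, and suppose that $x\notin\GL_{d}(E)$. By maximality, $\xi$ is algebraic over $E(x)$. The sum $b\in J(E(x))$ of its $N$ conjugates satisfies $\sigma(b)-b=Na$. But $E(x)$ is the function field of a connected linear group, so $J(E(x))=J(E)$. This contradicts the previous paragraph. So every linear difference equation over $E$ has a fundamental matrix in $E$. In particular, $E$ is $\sigma$-AS-closed.
\end{example}

\begin{example}\label{exmult}
\emph{Multiplicative equations need not be solved.} Take $t\in L^{\times}$ with $\sigma(t)=2t$. Let $E$ be maximal among the closed fields between $F$ and $L$ that do not contain $t$. Then $\sigma(x)=2x$ has no nonzero solution in $E$. We check that $E$ is toric.

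For (T2), take $x_{0}\in J(L)$ with $\sigma^{m}(x_{0})=x_{0}+a$, and let $x=(x_{0},\sigma(x_{0}),\dots,\sigma^{m-1}(x_{0}))$. This is a solution of an equation for $\sigma^{m}$ on the abelian variety $\prod_{j<m}J^{\sigma^{j}}$, and $E(x)$ is $\sigma$-stable. If $E(x)\neq E$, then $t\in E(x)^{\alg}$ by maximality. An abelian variety has no nontrivial homomorphism to $\mathbb{G}_{m}$, so Lemma \ref{unit} gives $t\in E$, which is false. Hence $x_{0}\in J(E)$.

For (T1), let $x\in\GL_{d}(L)$ solve $\sigma(x)=gx$. The group $H$ is $\sigma$-stable, so it has a maximal torus $T$ defined over $F$ \cite[Theorem 18.2]{Bor}. Let $K$ be generated over $E$ by the image of $x$ in $\GL_{d}/T$. This field is $\sigma$-stable. If $T\neq H$, then $K\neq E$, so $t\in K^{\alg}$. In Lemma \ref{unit} the function $\chi(z^{-1}x)$ then lies in $K$, so $\chi$ is trivial on $T$. Since $H$ is connected and linear, $\chi$ is trivial, and again $t\in E$. Therefore $H=T$, and (T1) follows as in the proof of Corollary \ref{inerttoric}.
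\end{example}

\subsection{Multiplicative characters}
In \cite[Section 7.2]{Lud} Ludwig proposes a theory $\ACFA^{\times}$ with a multiplicative character on the fixed field. He asks whether it has 4-amalgamation over closed sets in which every equation $\sigma(t)=et$, $e\neq0$, has a nonzero solution. We show that such amalgamation fails for closed difference fields with a multiplicative character. This answers the question negatively provided that $\ACFA^{\times}$ satisfies the analogue of Fact \ref{types}, which we do not prove here.

By saturation there is $x\in\PGL_{2}(L)$ such that the $\sigma^{j}(x)$, $j\in\mathbb{Z}$, are independent generic points over $\QQ$. They remain so over $F$ by Fact \ref{basic}(2). Put $g=\sigma(x)x^{-1}$. Then $x$ is generic over $F(\sigma^{j}(g):j\in\mathbb{Z})$. Let $E\subseteq L$ be a maximal closed field containing $F$ and $g$ over which $x$ is generic. If $t\in L\setminus E$ satisfied $\sigma(t)/t\in E$, then maximality would give $t\in E(x)^{\alg}$. This contradicts Lemma \ref{unit} with $H=\PGL_{2}$. So all the equations $\sigma(t)=et$ with $e\in E^{\times}$ have nonzero solutions in $E$.

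Take algebraically independent elements $y_{1},y_{2},y_{3},y,y'$ over $E$, and let $\sigma$ act on each of them by the M\"obius transformation $g$. Form an independent 4-system with $A_{i}=E(y_{i})^{\alg}$ for $i\leq3$ and $A_{4}=E(y,y')^{\alg}$. Any three of the five elements generate a copy of $E(x\cdot0,x\cdot1,x\cdot\infty)=E(x)\subseteq L$. By Fact \ref{basic} it follows that $F_{w}=F$ whenever $|w|\leq2$. The cross-ratios
\[r_{ij}=\frac{(y_{i}-y)(y_{j}-y')}{(y_{i}-y')(y_{j}-y)}\in F_{\{i,j,4\}}\]
are transcendental over $F$. So a multiplicative character of $F$ extends to each $F_{\{i,j,4\}}$ with any prescribed value at $r_{ij}$, and these extensions are automatically compatible. Since $r_{12}r_{23}r_{31}=1$, values whose product is not $1$ give a problem with no solution.

It would be interesting to have a full multiplicative counterpart of Theorem \ref{main}. The example suggests that subgroups isomorphic to $\mathbb{G}_{m}$ take over the role that $\Ga$ plays in Proposition \ref{semiab}.

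\end{document}
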